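\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cyl}{Cyl}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\ch}{\textnormal{Ch}(R)}
\newcommand{\dwPI}{dw\widetilde{\class{PI}}}
\newcommand{\exPI}{ex\widetilde{\class{PI}}}
\newcommand{\Der}{\class{D}(R)}
\newcommand{\Dpur}{\class{D}_{pur}(R)}
\newcommand{\DKF}{\class{D}_{\textnormal{K-flat}}(R)}
\newcommand{\inj}{\textnormal{-inj}}
\newcommand{\rec}{\;\substack{\longleftarrow\\ \longrightarrow\\ \longleftarrow}\;}

\begin{document}

\title{A short proof of the K-flat model for the derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie proved that the K-flat complexes of pure-injective modules over any ring form, up to chain homotopy, a copy of the derived category. He obtained this from a cofibrantly generated abelian model structure, monoidal when the ring is commutative, and he also obtained a recollement of the pure derived category. We give a short proof of these results that uses no cotorsion pairs. The model structure is defined by explicit generators, and its cofibrations are identified by a retract argument. This needs only the fact that a pure acyclic complex of pure-injective modules is contractible, which we prove by induction on the number of equations in a linear system.
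\end{abstract}

\maketitle

\section{Introduction}

Fix an associative unital ring $R$. Spaltenstein's resolutions~\cite{Sp} identify the derived category $\Der$ with the K-projective complexes, and also with the K-injective complexes, inside the chain homotopy category $K(R)$. His third class, the K-flat complexes, gives no such description by itself, because an acyclic K-flat complex need not be contractible. Purity accounts for the difference. Emmanouil~\cite{E2} showed that the Verdier quotient $\DKF$ of $K(R)$ by the K-flat complexes is equivalent to the homotopy category of acyclic complexes of pure-injective modules. Gillespie~\cite[Theorem~5.1]{G} then showed that $\Der$ is equivalent to the homotopy category of K-flat complexes of pure-injective modules, by constructing a model structure in which these are the cofibrant and fibrant objects. He also placed the pure derived category $\Dpur$ in a recollement of compactly generated categories~\cite[Theorem~5.2]{G}
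\[
\DKF \rec \Dpur \rec \Der .
\]
We reprove both theorems in full, as Theorems~\ref{thm-model} and~\ref{thm-recollement}.

The proof in~\cite{G} assembles the model structure from two complete cotorsion pairs. To construct them, it filters K-flat and pure acyclic complexes by small subcomplexes, using categorical purity and a second tensor product of complexes. To identify their right-hand classes, it quotes a theorem of \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Theorem~5.4]{St}. That theorem rests in turn on showing that a certain Ext-orthogonal class is closed under arbitrary direct limits; see \cite{BCE} and \cite[Section~7]{PS} for later forms of this argument. The recollement is derived from a further model structure and a general theorem on injective cotorsion pairs. Extensions to other categories are given in~\cite{EGO} and~\cite{Ke}.

Our proof has two steps. First, let $A$ be a pure acyclic complex of pure-injective modules. We show that the image of the map $A^J\to A^I$ given by any row-finite matrix is acyclic. For finitely many rows this is pure acyclicity, and algebraic compactness carries an induction on the rows through the limit stages. It follows at once that $A$ is contractible (Theorem~\ref{thm-contractible}). Second, we enlarge the generating sets of the projective model structure by the disks on small pure monomorphisms. The result is a model structure for formal reasons. If we factor a degreewise pure monomorphism with K-flat cokernel as a cofibration followed by a trivial fibration, then the kernel of the latter is contractible by the first step. Hence the given map is a retract of a cofibration.

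In particular we never filter a K-flat complex or work with an Ext group, and \v{S}\v{t}ov\'{\i}\v{c}ek's theorem becomes a consequence (Remark~\ref{rem-pairs}). Apart from the standard facts listed in Section~\ref{sec-prelim}, everything is proved here. The general construction of cotorsion pairs from $\class{C}$-acyclic complexes in~\cite[Section~3]{G} is not needed and is not reproved.

Several ideas are borrowed. The statement of Theorem~\ref{thm-contractible} is due to \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Corollary~5.5]{St}. Our induction is related to the earlier ones, and its lifting step is the argument of Eklof's lemma, written for inverse limits. The simplification comes from running it on the rows of a matrix. Generating sets made of disks on monomorphisms were used by Hovey~\cite{H2}, and ours are a variant of his. Lemmas~\ref{lem-test} and~\ref{lem-acyclic} are known; for the latter see~\cite[Proposition~1.1]{E1}. The compact generation of $\Dpur$ appears in Krause's paper~\cite{K2}.

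\section{Preliminaries}\label{sec-prelim}

Modules are left $R$-modules, except that the first factor of a tensor product $\otimes=\otimes_R$ is a right module or a complex of right modules. Differentials lower degree, and $\ch$ is the category of complexes. The sphere $S^n(M)$ has $M$ in degree $n$, and the disk $D^n(M)$ has $M$ in degrees $n$ and $n-1$, joined by the identity. Thus
\[
\ch(D^n(M),X)\cong\Hom_R(M,X_n),\qquad \ch(X,D^{n+1}(M))\cong\Hom_R(X_n,M).
\]
We put $\kappa=\max(|R|,\aleph_0)$.

\subsection{Purity}
A short exact sequence is \emph{pure} if every functor $M\otimes-$ keeps it exact. Equivalently, $\Hom_R(N,-)$ keeps it exact for every finitely presented $N$. A module is \emph{pure-injective} if maps into it extend along pure monomorphisms. We use the following elementary facts; see \cite[Chapters~6 and~7]{JL} and \cite[Section~5.3]{EJ}.
\begin{enumerate}
\item[(P1)] The union of a chain of pure submodules is pure. If $V\subseteq V'\subseteq W$, with $V$ pure in $W$ and $V'/V$ pure in $W/V$, then $V'$ is pure in $W$.
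\item[(P2)] A nonzero module has a nonzero pure submodule of cardinality at most $\kappa$.
\item[(P3)] A pure-injective module $G$ is \emph{algebraically compact}. That is, if $(r_{ij})$ is a row-finite matrix over $R$ and $b_i\in G$, then the system $\sum_j r_{ij}x_j=b_i$ is solvable in $G$ whenever all its finite subsystems are.
\end{enumerate}
(For (P3), adjoin the $x_j$ to $G$ freely, subject to the equations. The resulting map out of $G$ is a direct limit of split monomorphisms. It is therefore pure, so it splits.)

\subsection{Model structures}
For a set $\class{I}$ of chain maps, $\class{I}\inj$ denotes the class of maps with the right lifting property against $\class{I}$. We need three facts from~\cite{H1}. The first is the recognition theorem, specialized to $\ch$, where every object is small.
\begin{enumerate}
\item[(M1)] Let $\class{J}\subseteq\class{I}$ be sets of chain maps. Suppose that transfinite compositions of pushouts of maps in $\class{J}$ are quasi-isomorphisms, and that $\class{I}\inj$ is the class of quasi-isomorphisms in $\class{J}\inj$. Then $\ch$ has a cofibrantly generated model structure with the quasi-isomorphisms as weak equivalences and $\class{J}\inj$ as fibrations. Its cofibrations are the retracts of transfinite compositions of pushouts of maps in $\class{I}$. \cite[2.1.15, 2.1.19]{H1}
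\item[(M2)] A chain map has the right lifting property against all the inclusions $S^{n-1}(R)\to D^n(R)$ if and only if it is a surjective quasi-isomorphism. \cite[2.3.4, 2.3.5]{H1}
\item[(M3)] If $X$ is cofibrant and $Y$ is fibrant, then morphisms $X\to Y$ in the homotopy category are homotopy classes of maps. Homotopy may be tested on any one cylinder object for $X$. \cite[1.2.6, 1.2.10]{H1}
\end{enumerate}

\subsection{Triangulated categories}
The next three facts are used only for the recollement. For the first two see \cite[Section~4]{K1}; the third is \cite[Theorem~C]{Sp}.
\begin{enumerate}
\item[(T1)] Let $\class{U}$ be a thick subcategory of $\class{T}$. The map $\class{T}(X,Y)\to(\class{T}/\class{U})(X,Y)$ is bijective if $\class{T}(\class{U},Y)=0$ or $\class{T}(X,\class{U})=0$.
\item[(T2)] An exact functor $\gamma\colon\class{T}\to\class{T}'$ with fully faithful left and right adjoints determines a recollement $\ker\gamma\rec\class{T}\rec\class{T}'$.
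\item[(T3)] Every complex is quasi-isomorphic to a \emph{K-injective} one, that is, to a complex $Y$ with $K(R)(E,Y)=0$ for all acyclic $E$.
\end{enumerate}

\section{The pure exact structure}

Let $\ch_{pur}$ be $\ch$ with the exact structure given by the degreewise pure short exact sequences. These sequences stay exact after tensoring with any complex. We write $\dwPI$ for the class of complexes of pure-injective modules.

Let $\class{S}$ be a set of representatives for the pure inclusions of modules $V\subseteq W$ with $|W|\le\kappa$. The following form of Baer's criterion will describe the fibrations.

\begin{lemma}\label{lem-test}
A homomorphism $p$ has the right lifting property against $\class{S}$ if and only if it is a split epimorphism with pure-injective kernel.
\end{lemma}

\begin{proof}
Sufficiency is clear. Suppose that $p$ has the lifting property. Lifting against $0\to N$, for $N$ finitely presented, shows that $p$ is a pure epimorphism. So it suffices to show that $G=\ker p$ is pure-injective. We know that maps into $G$ extend along members of $\class{S}$.

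Let $V\subseteq W$ be pure and let $f\colon V\to G$. By Zorn's lemma and (P1), we may assume that $f$ extends to no larger pure submodule of $W$. Suppose $V\neq W$. By (P1) and (P2) there is a pure submodule $V'\supsetneq V$ of $W$ with $|V'/V|\le\kappa$. Up to isomorphism there are at most $\kappa$ maps from finitely presented modules to $V'/V$. Lift each of them to $V'$, and let $U$ be the sum of the images of these lifts. Then $|U|\le\kappa$, and $U\to V'/V$ is a pure epimorphism with kernel $U\cap V$. Hence $f|_{U\cap V}$ extends to $U$, and so $f$ extends to $V+U=V'$. This is a contradiction.
\end{proof}

\section{K-flat and pure acyclic complexes}

\begin{definition}
A complex $X$ is \emph{K-flat} if $E\otimes X$ is acyclic for every acyclic complex $E$. It is \emph{pure acyclic} if $M\otimes X$ is acyclic for every module $M$. We write $\class{KF}$, $\class{A}_{pur}$ and $\class{E}$ for the classes of K-flat, pure acyclic and acyclic complexes.
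\end{definition}

\begin{lemma}\label{lem-acyclic}
We have $\class{A}_{pur}=\class{KF}\cap\class{E}$.
\end{lemma}

\begin{proof}
A bounded complex $C$ has a finite degreewise split filtration by spheres, so $C\otimes X$ is acyclic if every $C_n\otimes X$ is. Any complex $C$ is the union of the bounded subcomplexes $C_n\to\cdots\to C_{1-n}\to Z_{-n}C$. Hence a pure acyclic complex is K-flat, and it is clearly acyclic.

Conversely, let $X$ be acyclic and K-flat, and let $P\to M$ be a free resolution of a right module. Since $P$ is a union of bounded complexes of free modules, $P\otimes X$ is acyclic. The cone of $P\to M$ is acyclic, so $P\otimes X\to M\otimes X$ is a quasi-isomorphism. Thus $M\otimes X$ is acyclic.
\end{proof}

\subsection{Linear systems}
A row-finite $I\times J$ matrix $\rho=(r_{ij})$ and a complex $A$ give a map of complexes of abelian groups
\[
\rho_A\colon A^J\to A^I,\qquad (x_j)_j\mapsto\Big(\sum_j r_{ij}x_j\Big)_i .
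\]
Its kernel is $\Hom_R(N,A)$, where $N$ has generators $e_j$ and relations $\sum_j r_{ij}e_j=0$. Every module $N$ arises in this way. When $\rho$ is finite, we have an exact sequence
\begin{equation}\label{eq-matrix}
0\to\Hom_R(N,A)\to A^J\xrightarrow{\ \rho_A\ }A^I\to M\otimes A\to0,
\end{equation}
where $M$ is the right module $R^I/\rho R^J$. Every finitely presented $N$, and every finitely presented $M$, occurs in such a sequence. If $A$ is acyclic, then one end of \eqref{eq-matrix} is acyclic exactly when the other is. Since tensor products commute with direct limits, we recover the familiar criterion
\begin{equation}\label{eq-criterion}
A\in\class{A}_{pur}\iff\Hom_R(N,A)\text{ is acyclic for all finitely presented }N .
\end{equation}

\subsection{Pure acyclic complexes of pure-injectives}

\begin{theorem}[\v{S}\v{t}ov\'{\i}\v{c}ek]\label{thm-contractible}
A pure acyclic complex $A$ of pure-injective modules is contractible. Chain maps into $A$ extend along degreewise pure monomorphisms.
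\end{theorem}

\begin{proof}
We claim that the image of $\rho_A$ is acyclic for every row-finite matrix $\rho$. We use induction on the cardinality $\lambda$ of the set of rows. If $\lambda$ is finite, we may discard the zero columns and assume that $\rho$ is finite. By \eqref{eq-matrix}, the image is then the kernel of an epimorphism $A^I\to M\otimes A$ of acyclic complexes.

Let $\lambda$ be infinite, and index the rows by the ordinals below $\lambda$. For $\alpha\le\lambda$, let $B(\alpha)\subseteq A^\alpha$ be the image of the map given by the first $\alpha$ rows. Its elements are the right-hand sides for which the first $\alpha$ equations are solvable. We have:
\begin{enumerate}
\item[(a)] For $\alpha<\lambda$, restriction $B(\alpha+1)\to B(\alpha)$ is surjective. Both complexes have fewer than $\lambda$ rows and so are acyclic by induction. Hence the kernel is acyclic.
\item[(b)] For a limit ordinal $\beta\le\lambda$ we have $B(\beta)=\varprojlim_{\alpha<\beta}B(\alpha)$. This is (P3), applied in each degree.
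\end{enumerate}
Given a cycle $z$ of $B(\lambda)$, we construct elements $y_\alpha\in B(\alpha)$ for $\alpha\le\lambda$, compatible under restriction, with $dy_\alpha=z|_\alpha$. Start with $y_0=0$, and use (b) at limit ordinals. Given $y_\alpha$, lift it to $y\in B(\alpha+1)$. Then $z|_{\alpha+1}-dy$ is a cycle of the kernel in (a), so it equals $dw$ for some $w$ in that kernel. Put $y_{\alpha+1}=y+w$. In the end $z=dy_\lambda$, which proves the claim.

Since $A^J$ is acyclic, so is $\ker\rho_A$. Thus $\Hom_R(N,A)$ is acyclic for \emph{every} module $N$. Taking $N=Z_nA$ shows that $d\colon A_{n+1}\to Z_nA$ has a section. Hence $A\cong\prod_nD^{n+1}(Z_nA)$ is contractible and each $Z_nA$ is pure-injective. The extension property follows from $\ch(X,A)\cong\prod_n\Hom_R(X_n,Z_nA)$.
\end{proof}

\section{The K-flat model structure, recollement, and compact generation}

Let $K(\class{PI})$ be the full subcategory of $K(R)$ of complexes homotopy equivalent to a member of $\dwPI$, and let $K_{ac}(\class{PI})$ consist of its acyclic objects. These are triangulated subcategories. The classes $\class{A}_{pur}$ and $\class{KF}$ are thick in $K(R)$, and by definition $\Dpur=K(R)/\class{A}_{pur}$ and $\DKF=K(R)/\class{KF}$.

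\begin{theorem}[Gillespie]\label{thm-model}
For any ring $R$, there is a cofibrantly generated model structure on $\ch$ in which
\begin{itemize}
\item the weak equivalences are the quasi-isomorphisms,
\item the cofibrations are the degreewise pure monomorphisms with K-flat cokernel,
\item the fibrations are the degreewise pure epimorphisms with kernel in $\dwPI$.
\end{itemize}
In other words, $(\class{KF},\class{E},\dwPI)$ is a cofibrantly generated abelian model structure on $\ch_{pur}$. Its homotopy category is $\Der$, and the canonical functor
\[
K(\class{PI})\cap\class{KF}\longrightarrow\Der
\]
is an equivalence of triangulated categories. If $R$ is commutative, the model structure is monoidal for the usual tensor product.
\end{theorem}

\begin{proof}
\emph{Existence.} Put
\[
\class{J}=\{D^n(s)\mid s\in\class{S},\ n\in\mathbb{Z}\},\qquad
\class{I}=\class{J}\cup\{S^{n-1}(R)\to D^n(R)\mid n\in\mathbb{Z}\}.
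\]
By Lemma~\ref{lem-test}, $\class{J}\inj$ consists of the degreewise split epimorphisms with kernel in $\dwPI$. These are the stated fibrations. They are surjective, so by (M2) the class $\class{I}\inj$ consists of the quasi-isomorphisms among them. The maps in $\class{J}$ are injective quasi-isomorphisms, and such maps are closed under pushouts and transfinite compositions. So (M1) gives a cofibrantly generated model structure with the stated weak equivalences and fibrations.

\emph{Cofibrations.} Let $\class{L}$ be the class of degreewise pure monomorphisms with K-flat cokernel. A map $f$ lies in $\class{L}$ exactly when $M\otimes f$ is injective for every module $M$ and $E\otimes f$ is an injective quasi-isomorphism for every acyclic $E$. As tensor products preserve colimits, $\class{L}$ is closed under pushouts, transfinite compositions and retracts. It contains $\class{I}$, so it contains all cofibrations.

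Conversely, let $f\colon X\to Y$ lie in $\class{L}$. Factor it as a cofibration $i\colon X\to Z$ followed by a trivial fibration $p\colon Z\to Y$. Then $A=\ker p$ is an acyclic complex of pure-injectives. For acyclic $E$, both $E\otimes f$ and $E\otimes i$ are quasi-isomorphisms, and hence so is $E\otimes p$. Since $p$ is degreewise split, $E\otimes A$ is acyclic. Thus $A$ is K-flat, and it is pure acyclic by Lemma~\ref{lem-acyclic}.

Now apply Theorem~\ref{thm-contractible} twice. First, $1_A$ extends along $A\to Z$. So we may write $Z=Y\oplus A$, with $p$ the projection and $i=(f,g)$. Second, $g=hf$ for some $h\colon Y\to A$. The map $s=(1,h)\colon Y\to Z$ satisfies $ps=1$ and $sf=i$. Therefore $f$ is a retract of $i$, and is a cofibration.

\emph{The homotopy category.} Inverting the weak equivalences gives $\Der$. Let $\Cyl(X)$ be the usual cylinder of a complex $X$, so that maps out of $\Cyl(X)$ are chain homotopies. The inclusion $X\oplus X\to\Cyl(X)$ is degreewise split with cokernel $\Sigma X$. Hence $\Cyl(X)$ is a cylinder object when $X$ is K-flat, and (M3) says that the canonical map
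\begin{equation}\label{eq-hom}
K(R)(X,Y)\longrightarrow\Der(X,Y)\quad\text{is bijective for }X\in\class{KF},\ Y\in\dwPI .
\end{equation}
So the exact functor $K(\class{PI})\cap\class{KF}\to\Der$ is fully faithful. It is essentially surjective because every complex is weakly equivalent to one that is both cofibrant and fibrant.

\emph{Monoidality.} Let $R$ be commutative. The unit $S^0(R)$ is cofibrant. Let $f\colon X\to X'$ and $g\colon Y\to Y'$ be cofibrations with cokernels $P$ and $Q$. Their pushout product $f\square g\colon U\to X'\otimes Y'$ is the middle arrow of a map of short exact sequences
\[
\begin{array}{ccccccccc}
0&\to&X'\otimes Y&\to&U&\to&X\otimes Q&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&X'\otimes Y&\to&X'\otimes Y'&\to&X'\otimes Q&\to&0 .
\end{array}
\]
The right-hand arrow is $f\otimes Q$, so $f\square g$ is injective with cokernel $P\otimes Q$. This used only the degreewise purity of $f$ and $g$. Replacing $f$ by $M\otimes f$ therefore shows that $f\square g$ is degreewise pure. Finally, $P\otimes Q$ is K-flat by associativity, and it is acyclic if either $P$ or $Q$ is, the other being K-flat. This is the pushout product axiom.
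\end{proof}

The recollement is a formal consequence of \eqref{eq-hom}.

\begin{theorem}[Gillespie]\label{thm-recollement}
The canonical functors $K(\class{PI})\to\Dpur$ and $K_{ac}(\class{PI})\to\DKF$ are equivalences. There is a recollement
\[
K_{ac}(\class{PI})\rec K(\class{PI})\rec\Der,
\]
and hence a recollement
\[
\DKF\rec\Dpur\rec\Der .
\]
All three categories are compactly generated.
\end{theorem}

\begin{proof}
By \eqref{eq-hom}, we have $K(R)(X,Y)=0$ whenever $X\in\class{KF}$, $Y\in\dwPI$, and one of the two is acyclic. By Lemma~\ref{lem-acyclic} and (T1), both functors are fully faithful.

For any complex $X$, the two factorizations of $X\to0$ give a trivial cofibration $X\to Y$ with $Y\in\dwPI$, and a cofibration $X\to Y'$ with $Y'\in\dwPI$ acyclic. The cone of a map $f\in\class{L}$ is K-flat, since $E\otimes f$ is a quasi-isomorphism for acyclic $E$. So the first map has pure acyclic cone and the second has K-flat cone. Hence both functors are essentially surjective.

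The canonical functor $\gamma\colon K(\class{PI})\simeq\Dpur\to\Der$ has kernel $K_{ac}(\class{PI})$. By \eqref{eq-hom}, the composite $\Der\simeq K(\class{PI})\cap\class{KF}\subseteq K(\class{PI})$ is a fully faithful left adjoint of $\gamma$. If $Y$ is K-injective, then (T1) gives
\[
\Dpur(X,Y)\cong K(R)(X,Y)\cong\Der(X,Y)
\]
for all $X$. So by (T3), K-injective resolution is a fully faithful right adjoint. Now (T2) gives the recollement.

It remains to find compact generators. The category $\Der$ is generated by the compact objects $S^n(R)$. Direct sums of complexes are coproducts in $\Dpur$, since $\Dpur(-,Y)\cong K(R)(-,Y)$ for $Y\in\dwPI$. For finitely presented $N$, the functor $K(R)(S^n(N),-)\cong H_n\Hom_R(N,-)$ vanishes on $\class{A}_{pur}$ by \eqref{eq-criterion}. Hence (T1) gives
\[
\Dpur(S^n(N),X)\cong H_n\Hom_R(N,X).
\]
These functors commute with direct sums, and by \eqref{eq-criterion} they all vanish on $X$ only if $X\cong0$ in $\Dpur$. So the $S^n(N)$ are compact generators of $\Dpur$.

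Finally, $\gamma$ has a right adjoint, so $\ker\gamma$ is closed under coproducts. Let $L$ be the left adjoint of the inclusion of $\ker\gamma$. The isomorphisms $\Hom(LS^n(N),Y)\cong\Dpur(S^n(N),Y)$, for $Y\in\ker\gamma$, show that the $LS^n(N)$ are compact generators of $\ker\gamma\simeq\DKF$.
\end{proof}

\begin{remark}\label{rem-pairs}
Write $\exPI=\dwPI\cap\class{E}$. Under Hovey's correspondence~\cite{H3}, Theorem~\ref{thm-model} yields the two complete cotorsion pairs $(\class{A}_{pur},\dwPI)$ and $(\class{KF},\exPI)$ in $\ch_{pur}$. These are the pairs of \cite[Theorem~5.4]{St} and \cite[Theorem~4.4]{G}, from which the model structure was originally built.
\end{remark}

\end{document}
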